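# The hyperelliptic modular variety of genus three without computer algebra

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be the component $\vartheta[0]=0$ of the hyperelliptic locus in the Satake compactification of $\mathcal H_3/\Gamma_3[2]$. Freitag and Salvati Manni determined the ring of restrictions to $X$ of the modular forms of even weight ([FS], Theorem 5.8). It has 15 generators of weight two, subject to one linear, 14 cubic and 127 quartic relations. They also found its Hilbert function and showed that $X$ is normal. We give a proof of this whole theorem (6.1) which can be checked by hand.

The proof in [FS] is the only one known to us. It starts from Runge's structure theorem for modular forms of genus three [Ru] and arrives at the invariants of a Heisenberg group on a complete intersection of a quadric and an octic (see also [RSSS]). The singular locus, the dimensions in low weight and a Gröbner basis of an ideal with several hundred generators are then found by computer. Related rings have since been studied by other methods: the invariants of eight points on a line in [HMSV], and the normalized ring of level one in [CG].

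From [FS] we keep the complete intersection, the group and the 15 generators. We use none of the results of that paper, and we do not use Runge's theorem. The main new point is that the invariants generate an ideal which contains *every* form of degree nine (3.2). Since the generators have degree four, an argument of Derksen [De] then excludes new generators beyond degree two and new relations beyond degree four in them (4.3). Normality follows from a degeneration of the octic (2.1). The number 127 comes from the fact that the Fano plane cannot be drawn in the complex plane (5.2).

The quartic relations are obtained as a complement to the multiples of the cubic ones, so the lists of theta relations in [FS] are not needed. The comparison of $X$ with other compactifications in [FS] is not our subject.

## 1. Theta constants and the Heisenberg group

Let $S=\mathbb C[F_a;\ a\in\mathbb F_2^3]$. A characteristic $m=(m',m'')\in\mathbb F_2^6$ is even if $m'\cdot m''=0$. We put
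$$U_m:F_a\longmapsto(-1)^{a\cdot m''}F_{a+m'},\qquad P_m=\sum_aF_a\,U_m(F_a),\qquad P=P_0 .$$
The $\pm U_m$ form the Heisenberg group $N$ of order 128. It is generated by *translations* ($m''=0$) and *sign changes* ($m'=0$). The word "invariant" refers to $N$. Each $P_m$ is invariant up to sign. We write
$$x_a=F_a^2,\qquad y_c=P_{(0,c)}=\sum_a(-1)^{a\cdot c}x_a .$$

The digits $0,1,2,3$ will denote the vectors with first coordinate zero, so that $1+2=3$. For these four indices we set $G_i=F_{(1,0,0)+i}$ and $z_i=G_i^2$. The Fourier transform of a quadruple $h$ is
$$\hat h_0=h_0+h_1+h_2+h_3,\qquad \hat h_j=h_0+h_j-h_k-h_l\quad(\{j,k,l\}=\{1,2,3\}).$$
Let $\xi,\zeta,\beta$ be the transforms of $(x_i)$, $(z_i)$, $(2F_iG_i)$, and let $\alpha=\xi-\zeta$, $\gamma=\xi+\zeta$. The $\alpha_j,\gamma_j$ are the eight $y_c$, with $\gamma_0=P$, and the $\beta_j$ are four further $P_m$. The products
$$A=\alpha_0\alpha_1\alpha_2\alpha_3,\qquad B=\beta_0\beta_1\beta_2\beta_3$$
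are invariant. Our octic is
$$Q=A-B,$$
and the rings to be studied are
$$E=\bigoplus_{n\ge0}E_n,\quad E_n=\bigl(S/(P)\bigr)^N_{4n},\qquad R=E/QE .$$
The ring $E$ is a domain. We put $V=E_1$ and denote by $V^n\subset E_n$ the span of the $n$-fold products.

On the modular side let $\mathcal A=\bigoplus_n[\Gamma_3[2],2n]$ be the ring of modular forms of even weight, and let
$$\mathcal B=\mathcal A/\operatorname{rad}(\vartheta[0]^4).$$
This is the ring $B^{(2)}(\Gamma_3[2])$ of [FS]. We need four classical facts about theta constants. They will enter only in Section 6.

**(a)** *Addition formula* [Ig1]. Let $f_a=\sum_{n\in\mathbb Z^3}e^{2\pi\mathrm iZ[n+a/2]}$. Then $\vartheta[m]^2=P_m(f)$ for even $m$.

**(b)** *Riemann's relation* [Ig1]. With $j$ running through $\mathbb F_2^2$,
$$\prod_j\vartheta[000;0j]=\prod_j\vartheta[000;1j]+\prod_j\vartheta[100;0j].$$

**(c)** *Finiteness* [Ig1]. The Satake compactification is $\operatorname{proj}\mathcal A$, and $\mathcal A$ is a finite module over the subring generated by the $\vartheta[m]^4$.

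**(d)** *Periods and Thomae's formula* ([Ig2]; [Mu], Chapter IIIa). The zero set of $\vartheta[0]^4$ is the irreducible five-dimensional variety $X$. The period map sends the space $M_{0,8}$ of ordered branch points $e_1,\dots,e_8$ onto a dense Zariski open subset of $X$. The 35 even $m\ne0$ correspond to the partitions $\{K,K'\}$ of $\{1,\dots,8\}$ into two quadruples. Up to fixed signs and a common non-zero factor, the $\vartheta[m]^4$ take the values
$$D_K=\prod_{i<j\ \text{in}\ K}(e_i-e_j)\prod_{i<j\ \text{in}\ K'}(e_i-e_j).$$

We begin with the dimensions.

**1.1 Lemma.** *For $n\geq 0$ the dimension of $E_n$ is given by the polynomial*
$$h(n)=\frac1{64}\left[\binom{4n+7}7-\binom{4n+5}7+35\binom{2n+2}2+28\binom{2n+3}3+28\binom{2n+2}3\right].$$
*Its values for $n=-2,\dots,5$ are $0,\ 0,\ 1,\ 14,\ 106,\ 560,\ 2163,\ 6622$.*

*Proof.* For $m\ne0$ the trace of $U_m$ is zero. We have $U_m^2=1$ for the 35 even $m\neq0$ and $U_m^2=-1$ for the 28 odd $m$. By Molien's formula, $64\dim E_n$ is the coefficient of $t^{4n}$ in
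$$(1-t^2)\bigl((1-t)^{-8}+35(1-t^2)^{-4}+28(1+t^2)^{-4}\bigr).\qquad\square$$

For a subset $K\subset\mathbb F_2^3$ let $F_K$, $x_K$, $y_K$ be the products over $K$. We regard $\mathbb F_2^3-\{0\}$ as the Fano plane and write $\ell'$ for the four points of this plane outside a line $\ell$. The $F_K$ are a basis of $S$ over $\mathbb C[x]=\mathbb C[y]$. The sign changes fix $F_K$ exactly when $K$ has sum zero. These $F_K$ are
$$1,\quad F_0F_\ell,\quad F_{\ell'},\quad \Pi=\prod_aF_a\qquad\text{and}\qquad F_0,\quad F_\ell,\quad F_0F_{\ell'},\quad F_\ell F_{\ell'}.\tag{1}$$
Likewise, a monomial in the $y_c$ is invariant exactly when its indices have sum zero. Hence $V$ has the basis
$$y_c^2\quad(c\ne0),\qquad u_\ell=F_0F_\ell+F_{\ell'} .$$
The three lines through the point $1$ give
$$u=F_0F_1F_2F_3+G_0G_1G_2G_3,$$
$$u'=F_0F_1G_0G_1+F_2F_3G_2G_3,\qquad u''=F_0F_1G_2G_3+F_2F_3G_0G_1 .$$

The normalizer of $N$ in $\mathrm O(8,\mathbb R)$ is the real Clifford group. Its quotient by $N$ is the orthogonal group $\mathrm O(\mathbb F_2^6)$ of the form $m'\cdot m''$, acting by $U_m\mapsto\pm U_{gm}$ (see [NRS]). So $\mathrm O(\mathbb F_2^6)$ acts on $E$ and permutes the $P_m^2$.

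The maximal totally isotropic subspaces of $\mathbb F_2^6$ form two families of 15. We take the family which contains $\{m'=0\}$. By the Klein correspondence $\mathbb F_2^6\cong\Lambda^2\mathbb F_2^4$, its members $M_p$ are indexed by the points $p\in P^3(\mathbb F_2)$. The subgroup $\mathcal G=\mathrm{GL}(4,\mathbb F_2)$ of $\mathrm O(\mathbb F_2^6)$ permutes them accordingly. The generators of [FS] correspond under (a) to
$$\Theta_p=\sum_{0\ne m\in M_p}P_m^2 .$$

**1.2 Lemma.** *The $\mathcal G$-module $V$ is irreducible. It is spanned by the $\Theta_p$, with the single relation $\sum\Theta_p=0$.*

*Proof.* The subspaces $\{m'=0\}$ and $\{m_1'=m_2''=m_3''=0\}$ meet in dimension one, so both belong to our family. The first gives $\sum y_c^2$. The form given by the second contains $u$ with coefficient 48. Thus the $\Theta_p$ are not all equal in $V$. Since $\mathcal G$ is doubly transitive, $\mathbb C^{15}$ is the sum of the trivial module and an irreducible one of dimension 14. The latter must map isomorphically onto $V$, and the former then maps to zero. $\square$

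## 2. A complete intersection

**2.1 Proposition.** *The rings $S/(P,Q)$ and $R$ are normal domains of dimension six.*

*Proof.* We show that the locus $\Sigma\subset\mathbb C^8$ where $P=Q=0$ and $dP\wedge dQ=0$ has dimension at most four. Then $S/(P,Q)$ is a complete intersection which is regular in codimension one. It is normal by Serre's criterion, and it is a domain because it is graded with $\mathbb C$ in degree zero. These properties pass to $R$, which is its ring of invariants under the finite group $\langle N,\mathrm i\rangle$.

We use the coordinates $s_i=F_i+\mathrm iG_i$, $t_i=F_i-\mathrm iG_i$. The Fourier transforms of $(s_i^2)$ and $(t_i^2)$ are $\sigma=\alpha+\mathrm i\beta$ and $\tau=\alpha-\mathrm i\beta$. Therefore
$$P=\sum s_it_i,\qquad 16Q=\prod(\sigma_j+\tau_j)-\prod(\sigma_j-\tau_j).$$
The part of $8Q$ of lowest degree in $t$ is
$$Q_0=\sum_j\pi_j\tau_j=\sum_i\delta_it_i^2,\qquad\text{where}\quad \pi_j=\prod_{k\ne j}\sigma_k,\quad \delta=\hat\pi .$$
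Passing to the parts of lowest degree in $t$ does not change the Hilbert function of a homogeneous ideal. It turns the ideal of $\Sigma$ into an ideal which contains $P$ and the coefficients of $dP\wedge dQ_0$. So it suffices to bound the dimension of the locus $P=0$, $dP\wedge dQ_0=0$.

The set $s=0$ has dimension four. Outside it we have $dQ_0=\lambda\,dP$ for some $\lambda$, that is,
$$2\delta_it_i=\lambda s_i,\qquad \partial Q_0/\partial s_i=\lambda t_i .$$

Let $\lambda\ne0$. If $s_i=0$, then $t_i=0$, since $Q_0$ is even in $s_i$. Otherwise $t_i=\lambda s_i/(2\delta_i)$. So $s$ and $\lambda$ determine $t$. Moreover $s$ lies on a hypersurface: either some $s_i$ vanishes, or $P=0$ gives $\sum s_i^2/\delta_i=0$. The last equation is not an identity, as $\delta=(-4,-4,-4,8)$ at $s=(1,1,1,0)$. The dimension is thus at most $3+1$.

Let $\lambda=0$, so that all $\delta_it_i$ vanish. There are four cases.

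1. No $\sigma_j$ vanishes. Then $\delta$ determines $\pi$, and hence $s$ up to finitely many choices. The equations $\delta_it_i=0$ define a four-dimensional set of pairs $(\delta,t)$.
2. Exactly one $\sigma_j$ vanishes. Then all $\delta_i=\pm\pi_j$ are non-zero, and $t=0$.
3. Exactly two, $\sigma_j$ and $\sigma_k$, vanish, and no $s_i$ does. Then $\sigma$ is a system of local coordinates for $s$. Differentiating $Q_0$ by $\sigma_j$ and $\sigma_k$ gives $\tau_k=\tau_j=0$. The dimension is at most $2+2$.
4. In the remaining cases $s$ lies on one of finitely many lines, and $t$ lies in the hyperplane $P=0$. The dimension is at most $1+3$. $\square$

In particular $Q\ne0$ in $E$. By 1.1 we get $\dim R_n=h(n)-h(n-2)$ for all $n\ge0$. This is a polynomial of degree five, whose first six values are $1,14,105,546,2057,6062$. They determine the generating series.

**2.2 Corollary.** *One has*
$$\sum_n\dim R_n\,t^n=\frac{1+8t+36t^2+106t^3+91t^4+14t^5}{(1-t)^6}.$$

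## 3. The forms of degree nine

Let $I\subset S$ be the ideal generated by $P$ and the invariants of degree 4 and 8. It is stable under $N$ and under linear changes of the indices $a$. It contains the ideal $\mathfrak a\subset\mathbb C[y]$ generated by $y_0$ and the $y_c^2$.

For a point $c$ and a line $L$ of the Fano plane, let $\varepsilon(c,L)=-1$ if $c\in L$ and $\varepsilon(c,L)=1$ otherwise. The matrix $\varepsilon$ has row sums 1. It is invertible, since $\varepsilon\,{}^t\varepsilon$ has the entries 7 on the diagonal and $-1$ elsewhere. Let $c^\perp$ be the line orthogonal to $c$, and put
$$K_L=y_L+\sum_{b\in L'}y_{L'-\{b\}} .$$

**3.1 Lemma.** *One has $256\,x_{c^\perp}\equiv\sum_L\varepsilon(c,L)K_L\pmod{\mathfrak a}$.*

*Proof.* We may take $c=(1,0,0)$. From $4x_i=\hat\xi_i$ we get
$$64\,x_1x_2x_3=\sum_j\xi_j^3-\sum_{j\ne k}\xi_j^2\xi_k+2\sum_{j<k<l}\xi_j\xi_k\xi_l .$$
The $2\xi_j$ are the four sums $y_d+y_{d+c}$. So $256\,x_1x_2x_3\equiv\sum\pm y_T$, where $T$ runs through all triples of points. The minus sign occurs when $c$ is one of the three differences of elements of $T$. These differences form a line, and this line is $L$ exactly when $T=L$ or $T\subset L'$. $\square$

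**3.2 Proposition.** *The ideal $I$ contains all forms of degree nine.*

*Proof.* A monomial of degree nine is the product of a monomial in the $x_a$ and an $F_K$ with $\#K$ odd. After a translation, $K$ has sum zero, so $F_K$ belongs to the second list in (1). Multiplying $u_\ell$ by $F_0$ and by $F_\ell$ gives
$$F_0F_{\ell'}\equiv-x_0F_\ell,\qquad F_\ell F_{\ell'}\equiv-x_\ell F_0\pmod I.\tag{2}$$
It remains to treat $F_0$ times a quartic in the $x_a$, and $F_\ell$ times a cubic in the $x_a$.

*First case: $F_0$.* We compute modulo $I$. The product $F_\ell F_{\ell'}$ does not depend on $\ell$. By (2), neither does the class of $x_\ell F_0$. By 3.1 and the properties of $\varepsilon$, all $K_LF_0$ have the same class $w$.

Modulo $\mathfrak a$ the quartics are spanned by the $y_T$ for sets $T$ of four points. If $T$ has sum zero, then $T=L'$ for a line $L$, and $y_T$ is an invariant of degree eight, hence in $I$. If $T$ has sum $d\ne0$, then $T=L\cup\{d\}$ for a line $L$. In this case $y_dK_L\equiv y_T+y_{L'}$, and so
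$$y_TF_0\equiv y_dw .$$
Now take any line $L$ and a point $d$ on it. By what we have just shown,
$$y_dw\equiv\sum_{b\in L'}y_d\,y_{L'-\{b\}}F_0\equiv\sum_{b\in L'}y_{d+b}\,w=\sum_{b\in L'}y_b\,w .$$
The right side depends only on $L$. Any two points lie on a line, so $y_dw$ is independent of $d$. It is therefore equal to four times itself, and hence zero.

*Second case: $F_\ell$.* We may take $\ell=\{1,2,3\}$. We compute in $\mathbb C[x]$ modulo the ideal
$$J=\{h;\ hF_1F_2F_3\in I\}$$
and have to show that all cubics vanish. Every congruence below remains true when $1,2,3$ are permuted. From $\mathfrak a\subset J$ we get
$$\zeta_0\equiv-\xi_0,\quad \xi_j\zeta_j\equiv0,\quad \zeta_j^2\equiv-\xi_j^2,\qquad\text{hence}\qquad \xi_0^2\equiv0,\quad\xi_j^3\equiv0 .\tag{3}$$
The identity
$$F_1G_0G_1u''-x_1F_0u=(z_0z_1-x_0x_1)F_1F_2F_3$$
and its analogue for $u'$ show that $z_0z_1\equiv z_2z_3\equiv x_0x_1$. Since $x_0x_1+x_2x_3+z_0z_1+z_2z_3$ is invariant, and since $\zeta_0\zeta_1-\zeta_2\zeta_3=4(z_0z_1-z_2z_3)$, we obtain
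$$x_2x_3+3x_0x_1\equiv0,\tag{4}$$
$$\zeta_2\zeta_3\equiv-\xi_0\zeta_1 .\tag{5}$$
By (3) and (5), it is enough to consider the cubics in $\xi_0,\dots,\xi_3$ and the products of $\zeta_1$ with quadratic monomials in $\xi_0,\dots,\xi_3$.

We start with the latter. The element $\zeta_1$ annihilates $\xi_1$ and $\xi_0^2$. Furthermore
$$\xi_0\xi_2\zeta_1\equiv-\xi_2\zeta_2\zeta_3\equiv0,\qquad \xi_2^2\zeta_1\equiv-\zeta_2^2\zeta_1\equiv\xi_0\zeta_2\zeta_3\equiv-\xi_0^2\zeta_1\equiv0,$$
and the same holds with 3 in place of 2. The only monomial left is $\xi_2\xi_3$. It is settled by (4), because
$$4(x_2x_3+3x_0x_1)=\xi_0^2+\xi_1^2-\xi_2^2-\xi_3^2+\xi_0\xi_1-\xi_2\xi_3 .$$

The cubics in the $\xi_j$ are the cubics in $x_0,\dots,x_3$. By (4), $I$ contains $(x_2x_3+3x_0x_1)F_0F_1F_2F_3$. It also contains the translate $(x_0x_1+3x_2x_3)F_0F_1F_2F_3$, and therefore both monomials separately. Multiplying them by $F_0$ gives
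$$x_0^2x_1\equiv x_0x_2x_3\equiv0 .$$
Multiplying (4) by $x_2$ and by $x_1$ gives $x_2^2x_3\equiv0$ and $x_1x_2x_3\equiv-3x_0x_1^2$. So $x_0x_1^2$, $x_0x_2^2$, $x_0x_3^2$ have the same class $\mu$. From $x_0\xi_0^2\equiv0$ we get $x_0^3\equiv-3\mu$. Now
$$0\equiv\tfrac14\sum_j\xi_j^3=x_0^3+3x_0(x_1^2+x_2^2+x_3^2)+6x_1x_2x_3\equiv(-3+9-18)\mu ,$$
so $\mu\equiv0$. Finally $x_1\xi_0^2\equiv0$ gives $x_1^3\equiv0$. $\square$

## 4. Generators and a bound for the relations

**4.1 Lemma.** *One has $E_2=V^2\oplus\mathbb CQ$. Modulo $V^2$, the seven products $y_{L'}$ and $-B$ are all congruent to $A$.*

*Proof.* By the first list in (1), $E_2$ is spanned by the $y_c^2y_d^2$, the $y_{L'}$, the product $\Pi$, and invariants $hF_0F_\ell+h'F_{\ell'}$ with quadratic $h,h'\in\mathbb C[x]$.

The invariants of the last kind lie in $V^2$. To see this, take $\ell=\{1,2,3\}$. Then $h'$ is determined by $h$, and $h$ is fixed by the translations $1,2,3$. So $h$ is a combination of the $\xi_j^2,\xi_j\zeta_j,\zeta_j^2$, or equivalently of the $\alpha_j^2,\gamma_j^2,\zeta_j^2$. The products $\alpha_j^2u$ and $\gamma_j^2u$ give $h=\alpha_j^2$ and $h=\gamma_j^2$. They also give $\zeta_0^2$, since $4\zeta_0^2\equiv\alpha_0^2\pmod P$. The product $u'u''$ gives $h=z_0z_1+z_2z_3$. This form and its two analogues span the differences $\zeta_j^2-\zeta_0^2$.

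Next let $\ell=c^\perp$. The form $u_\ell^2-2\Pi=x_0x_\ell+x_{\ell'}$ is twice the average of $x_0x_\ell$ over the translations. As $8x_0=\sum y_d$, twice the average of $x_0K_L$ is $y_{L'}$ modulo $\mathfrak a$. An invariant quartic monomial in $\mathfrak a$ is a multiple of $y_0$ or of the form $y_b^2y_d^2$. Thus 3.1 gives
$$\sum_L\varepsilon(c,L)\,y_{L'}\equiv-512\,\Pi\pmod{V^2}\qquad\text{for all }c.$$
Hence every $y_{L'}$ is congruent to $-512\,\Pi$. One of them is $A$, so $E_2=V^2+\mathbb CA$.

For a quadruple $h$ put $\nu(h)=\sum h_i^2$ and $w_j(h)=h_0h_j+h_kh_l$, where $\{j,k,l\}=\{1,2,3\}$. We take the Fourier transform of the identities $(x_i-z_i)^2+(2F_iG_i)^2=(x_i+z_i)^2$. Modulo $P=\gamma_0$ it reads
$$\nu(\beta)=\nu(\gamma)-\nu(\alpha),\qquad w_j(\beta)=\gamma_k\gamma_l-w_j(\alpha).\tag{6}$$
The products $\gamma_k\gamma_l\alpha_0\alpha_j$ and $\gamma_k\gamma_l\alpha_k\alpha_l$ are among the $y_{L'}$. Squaring the second equation therefore gives $2B\equiv-4A+2A$. So $B\equiv-A$ and $Q\equiv2A$. The sum $V^2+\mathbb CQ$ is direct because $\dim V^2\le105<\dim E_2$. $\square$

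**4.2 Lemma.** *One has $QV\subset V^3$.*

*Proof.* The $v\in V$ with $vE_2\subset V^3$ form a $\mathcal G$-submodule. By 1.2 and 4.1 it is enough to find one $v\ne0$ with $vA\in V^3$. For any quadruple $h$,
$$w_2w_3=(h_0^2+h_1^2)h_2h_3+(h_2^2+h_3^2)h_0h_1,$$
$$w_1w_2w_3=\nu(h)\,h_0h_1h_2h_3+\sum_{i<j<k}h_i^2h_j^2h_k^2 .$$
We multiply the three equations for the $w_j(\beta)$ in (6). By 4.1, the result modulo $V^3$ is
$$-\nu(\beta)A\equiv\bigl(-2\nu(\gamma)+3\nu(\alpha)-\nu(\alpha)\bigr)A=-2\nu(\beta)A .$$
The three terms in the bracket come from the products with one, two and three factors $w_j(\alpha)$. So we can take $v=\nu(\beta)=16\sum x_iz_i$, which is not divisible by $P$. $\square$

The second half of the next proof is the argument of [De], Theorem 2, adapted to our quotient ring.

**4.3 Proposition.** *The $\Theta_p$ generate $R$. The ideal of relations between them is generated in degree at most four.*

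*Proof.* By 1.2 and 4.1, the ideal $I$ is generated by $P$, $Q$ and the $\Theta_p$. By 3.2 it contains all invariants of degree $4n>0$. Averaging over $N$ gives $R_n=VR_{n-1}$, which is the first statement.

The space $\operatorname{Tor}_2^S(S/I,\mathbb C)$ is a subquotient of $\Lambda^2S_1\otimes S/I$, so it vanishes in degrees above 10. Hence the syzygies between $P,Q$ and the $\Theta_p$ are generated in degree at most 10. (A redundant generator only adds a syzygy of its own degree.) The product of any syzygy with an element of $I$ is a combination of the trivial syzygies $f\cdot g-g\cdot f$ between the generators. By 3.2, every syzygy of degree at least 19 is therefore such a combination.

Let $\Phi=\sum T_p\Phi_p\in\mathbb C[T_1,\dots,T_{15}]$ be a homogeneous relation of degree $n\ge5$. Then $\sum\Phi_p(\Theta)\Theta_p\in(P,Q)$ gives a syzygy of degree $4n\ge20$. Consequently
$$\Phi_p(\Theta)\equiv\sum_qh_{pq}\Theta_q\pmod{(P,Q)}$$
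with a skew matrix $(h_{pq})$ of forms of degree $4n-8$. After averaging over $N$, we can write $h_{pq}=H_{pq}(\Theta)$ in $R$, with a skew matrix $(H_{pq})$ of forms of degree $n-2$. Then
$$\Phi=\sum_pT_p\Bigl(\Phi_p-\sum_qH_{pq}T_q\Bigr),$$
and the brackets are relations of degree $n-1$. $\square$

## 5. The cubic relations

We identify $\operatorname{Sym}V$ with $\mathbb C[T_1,\dots,T_{15}]/(\sum T_p)$. By 4.2 and 4.3, the map $\operatorname{Sym}^3V\to E_3$ is onto. Both sides have dimension 560, so it is bijective. For $v\in V$ let $C_v$ be the cubic which is mapped to $Qv$. The $C_v$ are the cubic relations of $R$, and they form a space of dimension 14. We abbreviate $C_{\Theta_p}$ by $C_p$.

To count the quartic relations we must exclude linear syzygies between the $C_v$. We identify $\Lambda^2V$ with the space $W$ of skew $15\times15$ matrices $(\lambda_{pq})$ with zero row sums. Let $W_1\subset W$ be the 35-dimensional space of skew matrices such that
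$$\lambda_{pq}=\lambda_{qr}=\lambda_{rp}\quad\text{for every line }\{p,q,r\}\subset P^3(\mathbb F_2).$$
Let $W_2$ be its orthogonal complement in $W$ for the form $\sum\lambda_{pq}\lambda'_{pq}$.

**5.1 Lemma.** *The $\mathcal G$-modules $W_1$ and $W_2$ are irreducible and not isomorphic.*

*Proof.* The space of all skew matrices is the sum of the three non-zero modules $W^\perp,W_1,W_2$. So it suffices to show that its commutant has dimension at most three. An element of the commutant is a $\mathcal G$-invariant function $k(p,q;r,s)$ which is skew in each pair.

Four distinct non-zero vectors of $\mathbb F_2^4$ satisfy at most one linear relation, and such a relation involves both members of one of the two pairs. Hence some element of $\mathcal G$ interchanges the members of one pair and fixes the other two vectors. So $k$ vanishes on four distinct points. It is therefore determined by three numbers: $k(p,q;p,q)$, and $k(p,q;p,s)$ for collinear and for non-collinear $p,q,s$. $\square$

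**5.2 Proposition.** *The map $V\otimes V\to\operatorname{Sym}^4V$, $v\otimes w\mapsto vC_w$, is injective.*

*Proof.* If $\sum v_iC_{w_i}=0$, then $Q\sum v_iw_i=0$ in the domain $E$. By 4.1 we have $\dim V^2=105$, so $\operatorname{Sym}^2V\cong V^2$. Hence the kernel lies in $\Lambda^2V=W$.

For $g\in\mathcal G$ write $gQ=\chi Q+\kappa$ with $\chi\in\mathbb C^*$ and $\kappa\in V^2$. Then $gC_v=\chi C_{gv}+\kappa\,gv$, and $\kappa$ cancels in $g(vC_w-wC_v)$. So the kernel is $\mathcal G$-stable. Assume that it is not zero. By 5.1 it contains $W_1$ or $W_2$.

Take a general point $(t_p)$ of the hyperplane $\sum t_p=0$ and put
$$v_p=(t_p,C_p(t))\in\mathbb C^2,\qquad \omega_{pq}=\det(v_p,v_q).$$
The 15 points $v_p$ are distinct and have sum zero. The matrix $\omega$ lies in $W$ and is orthogonal to the kernel. So it lies in $W_1$ or in $W_2$. We show that $\omega=0$ in both cases.

Let $\omega\in W_1$, and let $\{p,q,r\}$ be a line. Then each of $v_p,v_q,v_r$ has zero determinant with $v_p+v_q+v_r$. This sum is not zero, since $t$ is general. So $\omega_{pq}=0$.

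Let $\omega\in W_2$. Then $\omega_{pq}+\omega_{qr}+\omega_{rp}=0$ for every line, which says that $v_p,v_q,v_r$ are collinear. Consider the seven points of a plane of $P^3(\mathbb F_2)$. Over $\mathbb C$ the diagonal points of a complete quadrangle are never collinear. So there is a further collinear triple among the seven $v_p$. This triple spans the Fano plane, which forces all seven $v_p$ onto one line. Any three points of $P^3(\mathbb F_2)$ lie in a plane, so all fifteen $v_p$ are collinear. Their line passes through their centroid $0$, and again $\omega=0$.

Thus $T_pC_q=T_qC_p$ in the polynomial ring $\operatorname{Sym}V$. Then $T_p$ divides $C_p$, and so $Q\in V^2$. This contradicts 4.1. $\square$

## 6. The ring of modular forms

We now read the $\Theta_p$ as the modular forms $\sum_{0\ne m\in M_p}\vartheta[m]^4$.

**6.1 Theorem (Freitag, Salvati Manni).** *The ring $\mathcal B=B^{(2)}(\Gamma_3[2])$ is a normal domain, generated by the fifteen forms $\Theta_p$ of weight two. A minimal system of defining relations consists of one linear form, $14$ cubics and $127$ quartics. The Hilbert series with respect to the weight is*
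$$\frac{1+8z^2+36z^4+106z^6+91z^8+14z^{10}}{(1-z^2)^6}=1+14z^2+105z^4+546z^6+2057z^8+\cdots$$
*One has $\operatorname{proj}\mathcal B=X$. In particular, the hyperelliptic component $X$ is normal.*

*Proof.* By (c) and (d), $\mathcal B$ is a domain of dimension six with $\operatorname{proj}\mathcal B=X$. By (a) and (b), the functions $P(f)$ and $Q(f)$ vanish where $\vartheta[0]$ does. The ring $R$ is generated by the $P_m^2$. So the substitution $F_a\mapsto f_a$ defines a graded homomorphism
$$R\longrightarrow\mathcal B,\qquad P_m^2\longmapsto\vartheta[m]^4 .$$
It is finite by (c). It is injective because $R$ is also a domain of dimension six.

For the cross ratio $\lambda=\dfrac{(e_1-e_3)(e_2-e_4)}{(e_1-e_4)(e_2-e_3)}$ one has the classical formulas
$$\frac{D_{1356}D_{2456}}{D_{1456}D_{2356}}=\pm\lambda^2,\qquad \frac{D_{1256}D_{3456}}{D_{1456}D_{2356}}=\pm(1-\lambda)^2$$
with fixed signs. By (d), the ratios of the $\vartheta[m]^4$ therefore determine $\lambda$, and in the same way all other cross ratios. So $X\to\operatorname{proj}R$ is injective on a dense Zariski open set, and hence birational. Since $R_1\ne0$, the rings $R$ and $\mathcal B$ have the same field of fractions. As $R$ is normal (2.1), we obtain $R=\mathcal B$.

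The Hilbert series is now given by 2.2. By 4.3 the $\Theta_p$ generate, and only relations of degree at most four are needed. There is one linear relation (1.2). Modulo this relation there is no quadratic one, since $\dim R_2=105=\dim\operatorname{Sym}^2V$, and there are 14 independent cubic ones. The quartic relations form a space of dimension
$$\binom{17}4-2057=323 .$$
By 5.2, the multiples of the cubics span a subspace of dimension $14\cdot14=196$. This leaves exactly $127$ quartic generators. $\square$
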